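\documentclass[a4paper,12pt]{article}
\usepackage{times}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\nats}{{\mathbb N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Open problem}

\begin{document}

\title{The Golden Ratio in the $N$-heap {W}ythoff Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
W.~A.~Wythoff showed that the losing positions of his two-heap game are the
pairs $(\lfloor n\varphi\rfloor,\lfloor n\varphi^2\rfloor)$, where $\varphi$ is
the golden ratio. A.~S.~Fraenkel extended the game to $N$ heaps and conjectured
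that, when $N-2$ heaps are fixed, the losing pairs $(a_n,b_n)$ formed by the other
two eventually follow the same pattern. This was known for three heaps, the fixed
one holding at most ten tokens. We prove an asymptotic form of the conjecture for
every $N$ and every choice of the fixed heaps: $a_n=\varphi n+O(n^{3/10})$, and
$b_n=\varphi^2n+O(n^{3/10})$ on average. We next show that the form of the
conjecture with bounded errors reduces to the case of three heaps. It therefore
holds for every $N$ when each fixed heap has at most ten tokens. Finally we prove
the exact conjecture in a case with four non-empty heaps. The exact conjecture
remains open in general.
\end{abstract}

\section{Introduction}

Let $\nats=\{0,1,2,\ldots\}$. For $u,v\in\nats$ we write $u\oplus v$ for their
\emph{nim-sum}, that is, their binary sum without carries. Recall that
$|u-v|\le u\oplus v\le u+v$. We set
\[\varphi=\frac{1+\sqrt5}{2},\qquad \psi=\frac1\varphi=\varphi-1,
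\qquad\text{so that}\qquad \psi+\psi^2=1.\]

A position of the \emph{$N$-heap Wythoff game} is a vector in $\nats^N$, whose
entries are the sizes of $N$ heaps of tokens. Two players move in turn. A move
either removes a positive number of tokens from a single heap, or subtracts a
non-zero vector $(u_1,\ldots,u_N)\in\nats^N$ with
$u_1\oplus\cdots\oplus u_N=0$. The player who cannot move loses. A position is a
\emph{$P$-position} if the player about to move loses; equivalently, if no move
leads from it to a $P$-position. For $N=2$ this is the game of Wythoff
\cite{Wyt}, whose $P$-positions are the pairs
$(\lfloor n\varphi\rfloor,\lfloor n\varphi\rfloor+n)$ and their mirror images.

Given $c\in\nats^{N-2}$, we call \emph{layer $c$} the set of pairs $(x,y)$ such
that $(c,x,y)$ is a $P$-position. It is symmetric in $x$ and $y$. We list its
pairs with $x\le y$ as
\[(a_0,b_0),\ (a_1,b_1),\ (a_2,b_2),\ldots,\qquad a_0<a_1<a_2<\cdots,\]
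and we call $d_n=b_n-a_n$ the \emph{differences} of the layer. Empty heaps play
no role, so a layer with only one non-zero entry in $c$ is a layer of the
three-heap game.

Fraenkel \cite{Fra} (see also \cite{GN}) made two conjectures about this game.
Up to a shift of the index, they read as follows.

\begin{conjecture}[Fraenkel]\label{conj}
For every layer there are integers $g$ and $\alpha$ such that, for all large $n$,
\begin{enumerate}
\item[(1)] $d_n=n+g$;
\item[(2)] $a_n=\lfloor (n+g)\varphi\rfloor+\alpha+\varepsilon_n$ with
$\varepsilon_n\in\{-1,0,1\}$.
\end{enumerate}
\end{conjecture}

Fraenkel and Krieger \cite{FK} and Sun \cite{Sun} showed that the second
statement follows from the first. Sun and Zeilberger gave a sufficient condition,
to be checked layer by layer, and obtained:

\begin{theorem}[Sun and Zeilberger \cite{SZ}]\label{SZ}
Conjecture~\ref{conj} holds for $N=3$ and $c\le 10$.
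\end{theorem}

We know of no earlier result describing the growth of $a_n$ and $b_n$ in an
arbitrary layer. For other relatives of Wythoff's game, the golden ratio is
usually obtained by first proving that $d_n-n$ is bounded, and then using the
fact that the sequences $(a_n)$ and $(b_n)$ are complementary. This is the scheme
of Nivasch \cite{Niv} for the Sprague--Grundy values of Wythoff's game, and of
Larsson and W\"astlund \cite{LW} for Maharaja Nim; see also Ho \cite{Ho} for the
greedy queens. The first step is the difficult one here. A single $P$-position in
a lower layer rules out infinitely many pairs of a given difference, so a
difference may be skipped for a long time, or forever.

We keep the complementary counting of these papers, but we estimate the counting
functions and the largest difference together. Our first result holds without any
restriction on the fixed heaps.

\begin{theorem}\label{all}
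For every $N\ge3$ and every $c\in\nats^{N-2}$, the pairs of layer $c$ satisfy
\[a_n=\varphi n+O(n^{3/10}),\qquad b_n\le\varphi^2n+O(n^{3/10}),\qquad
\frac1n\sum_{i\le n}|b_i-\varphi^2i|=O(n^{3/10}).\]
In particular $a_n/n\to\varphi$, and $b_n/a_n\to\varphi$ along a set of indices
of density one.
\end{theorem}

Here and below, implied constants may depend on $c$. To state the second result
we make the following definition.

\begin{definition}
A layer is \emph{golden} if the sequences $a_n-\varphi n$ and $b_n-\varphi^2n$
are bounded.
\end{definition}

A layer satisfying Conjecture~\ref{conj} is golden. We show that, for this weaker
property, only three heaps need to be considered.

\begin{theorem}\label{red}
Let $M\ge1$, and suppose that the layers $1,\ldots,M$ of the three-heap game are
golden. Then, for every $N$, every layer $c\in\{0,\ldots,M\}^{N-2}$ is golden.
\end{theorem}

Together with Theorem~\ref{SZ} this gives:

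\begin{corollary}\label{ten}
For every $N\ge 3$, if each fixed heap has at most ten tokens, then
$a_n=\varphi n+O(1)$ and $b_n=\varphi^2n+O(1)$.
\end{corollary}

Lastly, we establish the exact conjecture in the smallest case that does not come
from the three-heap game.

\begin{theorem}\label{four}
Conjecture~\ref{conj} holds for $N=4$ and $c=(1,1)$. More precisely, $d_n=n+5$
for $n\ge4$, and $a_n-\lfloor(n+5)\varphi\rfloor+9\in\{-1,0,1\}$ for $n\ge12$.
\end{theorem}

These results do not settle Conjecture~\ref{conj}. Theorems~\ref{all} and
\ref{red} prove weaker forms of it, and the last section describes what is
missing.

\section{Proofs of Theorems~\ref{all} and \ref{red}}

\subsection{Preliminaries to the proof of Theorem~\ref{all}}

We write $|c|$ for the sum of the entries of $c$, and $c'<c$ if $c'\le c$ in each
coordinate and $c'\ne c$. A pair $(x,y)$ is \emph{attacked} in layer $c$ if some
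move leads from $(c,x,y)$ to a $P$-position $(c',x',y')$ with $c'<c$. The moves
which leave $c$ unchanged are exactly the moves of Wythoff's game on $(x,y)$.

\begin{lemma}\label{move}
If a move leads from $(c,x,y)$ to $(c',x',y')$ with $c'<c$, then $x'\le x$ and
$y-x\le y'-x'+|c|$.
\end{lemma}

\begin{proof}
If the move affects a single heap, then $(x',y')=(x,y)$. Otherwise
\[(y-y')-(x-x')\le (y-y')\oplus(x-x')=\bigoplus_i(c_i-c'_i)\le|c|.\qedhere\]
\end{proof}

\begin{lemma}\label{greedy}
In any layer, each $x\in\nats$ belongs to exactly one pair $(x,y)$. The
differences $d_n$ are distinct. The number $a_n$ is the least element of $\nats$
not in $\{a_i,b_i\mid i<n\}$, and $d_n$ is the least $d\ge0$ such that
\begin{enumerate}
\item[(i)] $d\ne d_i$ and $a_n+d\ne b_i$ for all $i<n$;
\item[(ii)] $(a_n,a_n+d)$ is not attacked.
\end{enumerate}
Moreover, (i) holds whenever $d>d_i$ for all $i<n$.
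\end{lemma}

\begin{proof}
No move joins two $P$-positions. Hence the differences are distinct, and for each
$(c',x')$ there is at most one $y'$ such that $(c',x',y')$ is a $P$-position.

Suppose that for $(c,x)$ there is none. Choose $Y\ge 0$ bounding the finitely
many $y'$ that arise from $c'\le c$ and $x'\le x$, and take $y>Y+|c|+x$. A move
from $(c,x,y)$ to a $P$-position removes more than $|c|+x$ tokens from the last
heap. In a vector of nim-sum zero, each entry is at most the sum of the others.
So this move affects the last heap only, contrary to our assumption. Thus
$(c,x,y)$ is itself a $P$-position, again a contradiction. This proves the first
claim, and the description of $a_n$ follows by symmetry.

Now let $a_n\le y\le b_n$. Lowering $y$ in $(c,a_n,y)$ does not give a
$P$-position. Lowering $a_n$ can give one if and only if $y=b_i$ for some $i<n$.
Lowering both by the same amount can give one if and only if $y-a_n=d_i$ for some
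$i<n$. This yields the description of $d_n$. Finally, $d>d_i$ and $a_n>a_i$ imply
$a_n+d>b_i$.
\end{proof}

Fix a layer $c$. For $x,y\in\nats$ we set
\[R(x)=\mbox{Card}\{n\mid a_n\le x\},\qquad C(y)=\mbox{Card}\{n\mid b_n\le y\},
\qquad r(x)=R(x)-\psi x.\]
Each integer occurs among the $a_n$ or the $b_n$, and at most one occurs in both
sequences. Hence $R(y)+C(y)\in\{y+1,y+2\}$, and so
\begin{equation}\label{compl}
C(y)=\psi^2y-r(y)+O(1).
\end{equation}
For real $z\ge0$, put
\[U(z)=\max_{0\le t\le z}\max(r(t),0),\qquad
V(z)=\max_{0\le t\le z}\max(-r(t),0),\]
where $t$ ranges over the integers. Let $G(z)$ be the number of integers in
$[0,\psi z]$ that are not differences of the layer. The functions $U$, $V$ and
$G$ are non-negative and non-decreasing.

Given $0\le\gamma<1$, we say that a layer has \emph{property $(H_\gamma)$} if
\[d_n\le\psi a_n+O\bigl((1+a_n)^\gamma\bigr).\]
Both theorems rest on the next proposition.

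\begin{proposition}\label{key}
Suppose that every layer $c'<c$ has property $(H_\gamma)$. Then, in layer $c$,
\begin{equation}\label{top}
d_n\le n+V(a_n)+O\bigl((1+a_n)^\gamma\bigr).
\end{equation}
Moreover, for every sufficiently large integer $y$ there is an integer
$x\in[0,\psi y]$ such that
\begin{align}
r(y)&\le V(x)+O(y^\gamma),\label{up}\\
-r(y)&\le \psi U(x)+\psi V(x)-G(x)+O(y^\gamma).\label{down}
\end{align}
\end{proposition}

\begin{proof}
There are finitely many layers $c'<c$. By Lemma~\ref{move}, there is thus a
constant $K\ge 1$ such that, with $h(x)=K(1+x)^\gamma$, every attacked pair
$(x,y)$ satisfies
\begin{equation}\label{shadow}
y-x\le\psi x+h(x)-1.
\end{equation}
Set
\[E(x)=R(x)+V(x)+h(x).\]
This function is non-decreasing, $E(x+1)-E(x)$ is bounded, and
$E(x)\ge\psi x+h(x)$ by the definition of $V$.

We show by induction on $n$ that $d_n\le E(a_n)$. Let $d=\lfloor E(a_n)\rfloor$.
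For $i<n$ we have $R(a_i)\le R(a_n)-1$, whence $d_i\le E(a_i)\le E(a_n)-1$ and
$d_i<d$. Also $d>\psi a_n+h(a_n)-1$, so $(a_n,a_n+d)$ is not attacked, by
\eqref{shadow}. Lemma~\ref{greedy} gives $d_n\le d$. Since $R(a_n)=n+1$, this
proves \eqref{top}.

Let $y\ge E(0)$, and let $x$ be the largest integer such that $x+E(x)\le y$. Then
$\varphi x\le y$. By the maximality of $x$ we have $y=x+E(x)+O(1)$, that is,
\begin{equation}\label{xy}
y=\varphi x+r(x)+V(x)+O(y^\gamma).
\end{equation}
We bound $C(y)$ from both sides.

\medskip
\noindent{\bf Lower bound.} If $a_n\le x$, then $b_n\le x+E(x)\le y$. Hence
$C(y)\ge R(x)$. By \eqref{compl} and \eqref{xy},
\begin{align*}
r(y)&\le\psi^2y-\psi x-r(x)+O(1)\\
&=\psi^2V(x)-\psi r(x)+O(y^\gamma)\\
&\le(\psi^2+\psi)V(x)+O(y^\gamma).
\end{align*}
This is \eqref{up}.

\medskip
\noindent{\bf Upper bound.} Suppose that $b_n\le y$. If $a_n\le x$, then
$d_n\le E(x)\le y-x$. If $a_n>x$, then $d_n=b_n-a_n<y-x$. So the pairs counted by
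$C(y)$ have distinct differences in $[0,y-x]$. This interval contains
$[0,\psi x]$, and therefore
\[C(y)\le y-x+1-G(x).\]
By \eqref{compl} and \eqref{xy},
\[-r(y)\le\psi y-x-G(x)+O(1)=\psi r(x)+\psi V(x)-G(x)+O(y^\gamma),\]
which gives \eqref{down}.
\end{proof}

\subsection{Proof of Theorem~\ref{all}}

Let $\gamma=3/10$. We prove the theorem, together with property $(H_\gamma)$, by
induction on $|c|$. The hypothesis of Proposition~\ref{key} holds by induction,
and it is empty when $c=0$.

Discard the term $G(x)$ in \eqref{down}, and take maxima over $y\le z$ in
\eqref{up} and \eqref{down}. We obtain a constant $K_1$ such that, for all real
$z\ge1$,
\[U(z)\le V(\psi z)+K_1z^\gamma,\qquad
V(z)\le\psi U(\psi z)+\psi V(\psi z)+K_1z^\gamma.\]
Hence, for some constant $K_2$ and all $z\ge\varphi^2$,
\begin{equation}\label{rec}
V(z)\le\psi V(\psi z)+\psi V(\psi^2z)+K_2z^\gamma.
\end{equation}
We compute $\psi^\gamma=0.86557\ldots$ and $\psi^{2\gamma}=0.74921\ldots$, so that
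\[\kappa=\psi\,(\psi^\gamma+\psi^{2\gamma})<0.999.\]
Choose $L\ge K_2/(1-\kappa)$ such that $V(z)\le Lz^\gamma$ for
$1\le z\le\varphi^2$. If this inequality holds on $[1,\varphi^j]$ with $j\ge2$,
then for $\varphi^j<z\le\varphi^{j+1}$ inequality \eqref{rec} gives
\[V(z)\le(\kappa L+K_2)z^\gamma\le Lz^\gamma.\]
Thus $V(z)=O(z^\gamma)$, and then also $U(z)=O(z^\gamma)$.

It follows that $n+1=R(a_n)=\psi a_n+O((1+a_n)^\gamma)$, whence
$a_n=\varphi n+O(n^\gamma)$. By \eqref{top},
\[d_n\le n+O(n^\gamma).\]
This gives the upper bound for $b_n$, and property $(H_\gamma)$ for layer $c$.

Finally, $d_0,\ldots,d_n$ are distinct non-negative integers, so
$\sum_{i\le n}(d_i-i)\ge0$. Therefore
\[\sum_{i\le n}|d_i-i|\le2\sum_{i\le n}\max(d_i-i,0)=O(n^{1+\gamma}).\]
As $b_i-\varphi^2i=(a_i-\varphi i)+(d_i-i)$, the third estimate follows. It shows
that only $O(n^{4/5})$ indices $i\in(n/2,n]$ satisfy
$|b_i-\varphi^2i|>i^{1/2}$, which proves the last assertion. \qed

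\begin{remark}
The recurrence \eqref{rec} allows the error to grow by the factor
$1.1537\ldots$, the positive root of $X^2=\psi X+\psi$, each time the scale grows
by $\varphi$. To obtain a bounded error we shall use the term $G(x)$ that was
discarded.
\end{remark}

\subsection{Preliminaries to the proof of Theorem~\ref{red}}

A golden layer clearly has property $(H_0)$. It also forces the pairs of certain
higher layers to appear early.

\begin{lemma}\label{deadline}
Let $c'<c$. Suppose that layer $c'$ is golden and that the entries of $c-c'$ have
nim-sum zero. Then there is a constant $K$ such that, in layer $c$,
\[a_n\le\varphi d_n+K\qquad\text{for all } n.\]
\end{lemma}

\begin{proof}
Let $(a'_m,b'_m)$ be the pairs of layer $c'$, and $d'_m=m+O(1)$ their
differences. The numbers $d'_0,\ldots,d'_m$ are $m+1$ distinct integers in
$[0,m+O(1)]$. So every sufficiently large integer $d$ equals some $d'_m$, and
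then $a'_m=\varphi d+O(1)$.

Suppose that $d_n=d'_m$ and $a_n\ge a'_m$, and put $t=a_n-a'_m$. The non-zero
vector $(c-c',t,t)$ has nim-sum zero and joins the two $P$-positions
$(c,a_n,b_n)$ and $(c',a'_m,b'_m)$, which is impossible. Hence
$a_n\le\varphi d_n+O(1)$ whenever $d_n$ is large. The $d_n$ being distinct, only
finitely many indices remain, and we enlarge the constant to cover them.
\end{proof}

\begin{lemma}\label{lost}
If $a_n\le\varphi d_n+K$ for all $n$, with $K\ge 0$, then $G(x)\ge V(x)-\psi K$
for all $x$.
\end{lemma}

\begin{proof}
Let $t\le x$. If $d_n\le\psi(t-K)$, then $a_n\le t$. So at most $R(t)$ of the
non-negative integers not exceeding $\psi(t-K)$ are differences of the layer.
Hence
\[G(x)\ge\psi(t-K)-R(t)=-r(t)-\psi K.\]
Since also $G(x)\ge0$, the claim follows on taking the maximum over $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{red}}

We argue by induction on $|c|$. If $c$ has at most one non-zero entry, then layer
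$c$ is golden, by hypothesis or by Wythoff's theorem. Otherwise, let $c'$ be
obtained by subtracting $1$ from two non-zero entries of $c$. By induction, all
layers below $c$ are golden. So Proposition~\ref{key} applies with $\gamma=0$,
and Lemma~\ref{deadline} applies to $c'$.

Inequality \eqref{up} gives $U(z)\le V(z)+O(1)$ for all $z$. Substituting this and
Lemma~\ref{lost} into \eqref{down}, we find, for all large $y$,
\[-r(y)\le(2\psi-1)V(x)+O(1)\le(2\psi-1)V(y)+O(1).\]
Taking the maximum over $y\le z$ yields
\[V(z)\le(2\psi-1)V(z)+O(1).\]
Since $2\psi-1=0.236\ldots<1$, the function $V$ is bounded, and hence so is $U$.
Thus $a_n=\varphi n+O(1)$. Now $d_n\le n+O(1)$ by \eqref{top}, while
$d_n\ge\psi a_n-O(1)=n-O(1)$ by Lemma~\ref{deadline}. So layer $c$ is golden. \qed

\medskip
Lemma~\ref{deadline} also removes the averaging from Theorem~\ref{all} in many
layers whose fixed heaps are arbitrarily large.

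\begin{proposition}
If the nim-sum of the entries of $c$ is at most $10$, then
$b_n=\varphi^2n+O(n^{3/10})$.
\end{proposition}

\begin{proof}
Let $s$ be this nim-sum. If $s=0$, put $c'=0$. Otherwise choose $i$ with
$c_i\oplus s<c_i$, and let $c'$ have the entry $c_i-(c_i\oplus s)\le s$ in
position $i$ and zeros elsewhere. In both cases the entries of $c-c'$ have
nim-sum zero, and layer $c'$ is golden by Wythoff's theorem or Theorem~\ref{SZ}.
If $c'=c$ we are done. If not, Lemma~\ref{deadline} and Theorem~\ref{all} give
$d_n\ge n-O(n^{3/10})$, and Theorem~\ref{all} supplies the remaining bounds.
\end{proof}

\section{Four heaps}

\subsection{Preliminaries to the proof of Theorem~\ref{four}}

The next lemma shows that a finite list of pairs can determine the shape of a
whole layer. It is an explicit version of arguments of Sun and Zeilberger
\cite{SZ}, Fraenkel and Krieger \cite{FK} and Sun \cite{Sun}.

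\begin{lemma}\label{cont}
Let $3\le D_0<D$. Suppose that the list of pairs of a layer begins with some
pairs of difference less than $D_0$, followed by the pairs $(x_k,x_k+k)$ for
$k=D_0,\ldots,D$ in this order, where $x_D+1=x_{D_0}+D_0$. Call an integer in
$[0,D_0)$ \emph{skipped} if it is not the difference of one of these pairs, and
let $g$ be the number of skipped integers. Put $s=2g-1$ if $0$ is skipped, and
$s=2g$ otherwise. Let $w,z\ge0$ satisfy $\psi w\le z$ and $\psi z\le w$. Assume
that
\begin{enumerate}
\item[(1)] $(x,x+d)$ is attacked whenever $d$ is skipped and $x>x_D$;
\item[(2)] $-1-w\le x_k+s-\varphi k\le z$ for $D_0\le k\le D$;
\item[(3)] $(x,x+d)$ is not attacked whenever $d>D$ and $x\le\varphi d-s+z$.
\end{enumerate}
Then the list continues with pairs $(x_d,x_d+d)$ for $d=D+1,D+2,\ldots$, and
these satisfy
\begin{equation}\label{err}
-1-\psi z\le x_d+s-\varphi d\le\psi w.
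\end{equation}
\end{lemma}

\begin{proof}
Let $d>D$, and assume that the list has been continued as stated up to the
difference $d-1$. Then the bounds in (2) hold for $D_0\le k<d$. Put $y_k=x_k+k$.
We have $y_{k+1}\ge y_k+2$, and all earlier pairs have their entries below
$y_{D_0}$.

Let $x$ be the first entry of the next pair. Since $x_{d-1}+1\ge y_{D_0}$, and no
two of the $y_k$ are consecutive, Lemma~\ref{greedy} gives
$y_{D_0}<x\le x_{d-1}+2<y_{d-1}$. So $y_k<x<y_{k+1}$ for some $k$ with
$D_0\le k\le d-2$.

The integers $0,\ldots,x-1$ are the $d-g$ first entries listed so far, together
with the $k+1-g$ second entries not exceeding $y_k$. One integer is counted twice
if $0$ is not skipped. Hence
\[x+s=d+k.\]
From $x\ge y_k+1$ we get $d+k\ge\varphi^2k-w$, that is, $k\le\psi(d+w)$. From
$x\le y_{k+1}-1$ we get $d+k\le\varphi^2(k+1)+z-1$, that is,
$k+1\ge\psi(d-z)$. As $x+s-\varphi d=k-\psi d$, the number $x$ satisfies
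\eqref{err}.

By (3), the pair $(x,x+d)$ is not attacked. Each smaller difference has either
been used or is excluded by (1). By Lemma~\ref{greedy}, the next pair is
$(x,x+d)$.
\end{proof}

We refer to Wythoff's game, to layer $1$ of the three-heap game, and to layer
$(1,1)$ as levels $0$, $1$ and $2$. Let $x^{(j)}_d$ be the first entry of the pair
of difference $d$ at level $j$, if there is one. Thus
$x^{(0)}_d=\lfloor d\varphi\rfloor$.

The solutions of $u\oplus v=1$ are $v=u+1$ with $u$ even, and $v=u-1$ with $u$
odd. So, for $j\in\{1,2\}$ and $d\ge0$, the pair $(x,x+d)$ is attacked at level
$j$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $x=x^{(j-1)}_d$;
\item[(b)] $d\ge1$ and $x-x^{(j-1)}_{d-1}\in\{0,2,4,\ldots\}$;
\item[(c)] $x-x^{(j-1)}_{d+1}\in\{1,3,5,\ldots\}$;
\item[(d)] $j=2$ and $x\ge\lfloor d\varphi\rfloor$.
\end{enumerate}
A condition involving an undefined term is taken to be false. For $d=0$, the
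moves of type (b) are the mirror images of those of type (c).

\subsection{Proof of Theorem~\ref{four}}

\noindent{\bf Level 1.} This layer is covered by Theorem~\ref{SZ}, but we need
explicit bounds. By Lemma~\ref{greedy} and (a)--(c), its first pairs are
\[\begin{array}{llllll}
(0,2)&(1,1)&(3,4)&(5,9)&(6,12)&(7,14)\\
(8,11)&(10,18)&(13,22)&(15,20)&(16,28)&(17,27)\\
(19,30)&(21,36)&(23,39)&(24,37)&(25,43)&(26,40)\\
(29,49)&(31,52)&(32,51)&(33,56)&(34,58)&(35,60)\\
(38,64)&(41,68)&(42,70)&(44,73)&(45,75)&(46,77)\\
(47,79)&(48,81)&(50,84)&(53,88)&(54,90)&(55,92).
\end{array}\]
We apply Lemma~\ref{cont} with $D_0=23$, $D=37$, $w=0.82$ and $z=1.32$. The
skipped integers are $17$ and $22$, so $s=4$.

By (b) and (c), the pair $(x,x+17)$ is attacked for odd $x\ge25$ and even
$x\ge30$, and $(x,x+22)$ is attacked for odd $x\ge33$ and even $x\ge38$. This
gives (1). For $23\le k\le37$, the extreme values of $x_k+4-\varphi k$ are
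$-1.45\ldots$ at $k=25$ and $1.31\ldots$ at $k=27$. This gives (2). Finally,
\[\varphi d-2.68<\varphi(d-1)-1<x^{(0)}_{d-1},\]
which gives (3). The lemma, together with the listed pairs of differences $16$,
$18$, $19$, $20$ and $21$, shows that
\begin{equation}\label{one}
x^{(1)}_k\ge\varphi k-5.82\qquad\text{for all } k\ge16 \text{ for which it is defined.}
\end{equation}

\medskip
\noindent{\bf Level 2.} By Lemma~\ref{greedy}, conditions (a)--(d) and the list
above, the first pairs are
\[\begin{array}{llllll}
(0,1)&(2,4)&(3,6)&(5,11)&(7,16)&(8,18)\\
(9,20)&(10,22)&(12,25)&(13,27)&(14,29)&(15,31).
\end{array}\]
We apply Lemma~\ref{cont} with $D_0=9$, $D=16$, $w=0.9$ and $z=1.44$. The skipped
integers are $0,4,5,7,8$, so $s=9$.

Condition (1) follows from (d), since $\lfloor8\varphi\rfloor=12$. For
$9\le k\le16$, the extreme values of $x_k+9-\varphi k$ are $1.43\ldots$ at $k=9$
and $-1.88\ldots$ at $k=16$, which gives (2). If $d\ge17$ and
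$x\le\varphi d-7.56$, then
\[x<\varphi(d-1)-5.82\qquad\text{and}\qquad x<\lfloor d\varphi\rfloor.\]
By \eqref{one}, none of (a)--(d) holds, which gives (3).

Hence the differences are $1,2,3,6,9,10,11,\ldots$, so that $d_n=n+5$ for
$n\ge4$. For $d\ge17$, inequality \eqref{err} gives
$-1.9<x_d+9-\varphi d<0.56$. The integer $x_d+9-\lfloor d\varphi\rfloor$
therefore lies in $\{-1,0,1\}$. \qed

\section{Conclusion}

The gap between Theorem~\ref{all} and a bounded error comes from differences that
are skipped and then used much later. When two fixed heaps are non-empty and the
lower layers are golden, Lemma~\ref{deadline} rules this out. With one fixed
heap, a skipped difference may remain available along an arithmetic progression
of values of $x$, and we are unable to bound how long it waits. We end with three
questions.

\begin{problem}
Is every layer of the three-heap game golden? By Theorem~\ref{red}, a positive
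answer would extend to every $N$.
\end{problem}

\begin{problem}
Does $b_n/a_n$ tend to $\varphi$ in every layer, with no exceptional indices?
\end{problem}

\begin{problem}
Can a golden layer have $d_{n+1}\ne d_n+1$ for infinitely many $n$? A negative
answer, together with a positive answer to the first problem, would prove
Conjecture~\ref{conj}.
\end{problem}

\end{document}
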